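\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\cl}{\overline}
\newcommand{\Hg}{\mathcal H_g}
\newcommand{\Hgn}{\mathcal H_{g,n}}
\newcommand{\bHg}{\overline{\mathcal H}_g}
\newcommand{\bHgn}{\overline{\mathcal H}_{g,n}}
\newcommand{\bMgn}{\overline{\mathcal M}_{g,n}}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\fK}{\mathfrak K}
\newcommand{\fL}{\mathfrak L}
\DeclareMathOperator{\PH}{PH}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}

\title[Cycles on moduli of pointed hyperelliptic curves]{Cycles of higher codimension on moduli of pointed hyperelliptic curves}
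\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Scavia proved that $\psi$-classes and boundary divisors span the rational divisor class groups of the moduli spaces of $n$-pointed hyperelliptic curves of genus $g$. We extend this, modulo homological equivalence and for every $n$, to codimension up to $(13g+14)/6$ for smooth curves and up to $7$ for stable curves. We also construct counterexamples, in codimension $3g+2$ or $3g+5$ and in codimension $9$ respectively.
\end{abstract}

\maketitle

\section{Introduction}

A basic question about a moduli space of curves is whether its algebraic cycles are all accounted for by the tautological ones. For the stack $\Hgn$ of smooth $n$-pointed complex hyperelliptic curves of genus $g\geq 2$, and for its closure $\bHgn$ in $\bMgn$, Scavia \cite{scavia} answered this question in codimension one. For every $n$, the $\psi$-classes form a basis of $\operatorname{Cl}(\Hgn)_\Q$, and together with the boundary divisors they form a basis of $\operatorname{Cl}(\bHgn)_\Q$.

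Later work in higher codimension has mostly required $n$ to be small. Canning and Larson \cite{CL} showed that the rational Chow ring of $\Hgn$ is $\Q[\psi_1,\dots,\psi_n]/(\psi_1,\dots,\psi_n)^2$ when $n\leq 2g+6$, and Landi \cite{landi} obtained integral results for $n\leq 2g+3$. When $g=2$, Petersen \cite{petersen} studied the cohomology for all $n$ by means of automorphic forms, and Graber and Pandharipande \cite{GP} found a non-tautological cycle of codimension $11$ for $n=20$.

In this article we keep $n$ arbitrary, as in Scavia's theorem, and let the codimension grow. For $n\geq 4g+7$ the moduli spaces are of general type \cite{BM}, and we work modulo homological equivalence. For a Deligne--Mumford stack $X$ of pure dimension $N$, let
\[\PH^k(X):=W_{k-2N}H^{BM}_{2N-k}(X,\Q)\]
be the pure part of its Borel--Moore homology. It equals $W_kH^k(X,\Q)$ when $X$ is smooth. The class of a cycle of codimension $c$ lies in $\PH^{2c}(X)$.

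\begin{thm}\label{main}
Let $g\geq 2$ and $n\geq 1$.
\begin{enumerate}[label=(\alph*)]
\item We have $\PH^k(\Hgn)=0$ for $3\leq k\leq (13g+14)/3$. In particular, every cycle on $\Hgn$ of codimension $c$, with $2\leq c\leq (13g+14)/6$, is homologically trivial.
\item If $k\leq 10$ or $k\in\{12,14\}$, then $\PH^k(\bHgn)$ is spanned by decorated strata. In particular, it vanishes for odd $k\leq 9$, and every cycle of codimension at most $7$ is homologous to a combination of decorated strata.
\end{enumerate}
\end{thm}

Here a \emph{stratum} is an irreducible component of the locus of curves of a given topological type in $\bHgn$. A stratum of curves with rational tails has the form $\mc H_{g,t}\times\prod\mc M_{0,n_i}$. A \emph{decorated stratum} is either the class of the closure of a stratum, or the pushforward from $\cl{\mc H}_{g,t}\times\prod\cl{\mc M}_{0,n_i}$ of a $\psi$-class on the first factor. In codimension one these are Scavia's generators.

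Our second result limits how far Theorem \ref{main} can be extended.

\begin{thm}\label{examples}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item There is a homologically non-trivial cycle of codimension $3g+2$ on $\mc H_{g,4g+6}$ for every odd $g\geq 3$, and one of codimension $3g+5$ on $\mc H_{g,4g+12}$ for every even $g\geq 2$.
\item For $g\geq 3$ we have $\PH^{11}(\cl{\mc H}_{g,8})\neq 0$. For $g\geq 4$ there is a cycle of codimension $9$ on $\cl{\mc H}_{g,14}$ which is not homologous to a combination of decorated strata.
\end{enumerate}
\end{thm}

Thus the bound $k\leq 10$ in Theorem \ref{main}(b) is optimal for every $g\geq 3$. The least codimension of a non-tautological algebraic cohomology class on some $\Hgn$ grows linearly with $g$: it lies between $13g/6$ and $3g+5$. We expect that Theorem \ref{main}(a) holds for all $3\leq k\leq 6g+3$, which would be optimal for odd $g$, but we have not been able to prove this. We also leave open codimension $8$ in Theorem \ref{main}(b).

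The proof proceeds as follows. As in the work of Canning, Larson and Payne \cite{CLP} on $\bMgn$, everything reduces to the pure part of $H^p(\Hg,V^{[m]})$, where $V^{[m]}$ is the traceless part of the $m$-th tensor power of the standard local system. By fixing the marked points and moving the branch points, we show that this group vanishes for $1\leq m\leq 4g+5$. This is a cohomological form of quadratic reciprocity and of the functional equation, which are used for point counts in \cite{DP}. For larger $m$ we show that it vanishes when $3p+4\leq g$. The point is that a pure class cannot survive in the stable range of the cohomology of braid groups, because a pair of branch points can be slid onto a marked point. This argument needs a stable range independent of $m$. The existence of such a range is a theorem of Miller, Patzt, Petersen and Randal-Williams \cite{MPPRW}, and the stable cohomology was computed in \cite{BDPW}. We use neither result, and give instead a short proof of an explicit range. Part (b) of Theorem \ref{main} follows from a degree count on each stratum. The cycles of Theorem \ref{examples} are loci of curves with an extra involution, which we detect by the degeneration method of \cite{GP}, \cite{vanzelm} and \cite{arena}.

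\section{Preliminaries on moduli stacks of double covers}

We work over $\C$, and cohomology has rational coefficients. The following facts are standard consequences of the theory of weights; see \cite[\S 8.2]{deligne} and \cite[\S 7]{jannsen}.

\begin{lemma}\label{weights}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Let $U\subseteq X$ be open, and let $Z_i\to X$ be finitely many proper maps whose images have union $X\setminus U$, with $Z_i$ of pure dimension $\dim X-c_i$. Then the sequence
\[\textstyle\bigoplus_i\PH^{k-2c_i}(Z_i)\to\PH^k(X)\to\PH^k(U)\to0\]
is exact.
\item On smooth stacks, $\PH^\bullet$ is preserved by pullback and satisfies the K\"unneth formula. If $U$ is open in an affine space, then $\PH^k(U)=0$ for $k>0$.
\end{enumerate}
\end{lemma}

Passing to a double cover, we may also apply (a) with coefficients in a rank one local system with monodromy $\pm1$.

For $h\geq1$ and $0\leq l\leq 2h+2$, let $\mc H_h^l$ be the stack of double covers $C\to R$ of a smooth curve of genus $0$ by a smooth curve of genus $h$, together with $l$ distinct ordered ramification points $w_1,\dots,w_l$. Its coarse space is $M_{0,2h+2}/S_{2h+2-l}$. This is affine of dimension $2h-1$, and $\PH^k(\mc H_h^l)=0$ for $k>0$. We denote by $\mc C$ the universal curve, by $\mc C^m$ its fiber powers, and by $V$ the local system with fiber $H^1(C,\Q)$. The monodromy of $V$ is Zariski dense in $\operatorname{Sp}_{2h}$ \cite{acampo}.

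The covering involutions $\iota_1,\dots,\iota_m$ of the factors act on $\mc C^m$. The subspace of $H^{p+m}(\mc C^m)$ on which they all act by $-1$ is $H^p(\mc H^l_h,V^{\otimes m})$. We call it the \emph{anti-invariant part}, and we write $\PH^p(\mc H^l_h,V^{\otimes m})$ for its subspace of weight $p+m$.

Inserting the symplectic form in positions $i<j$ defines a map $V^{\otimes(m-2)}(-1)\to V^{\otimes m}$. Let $V^{[m]}$ be the quotient of $V^{\otimes m}$ by the sum of the images. A class with coefficients in $V^{\otimes m}$ is a \emph{trace} if it is a sum of classes obtained by such insertions. By semisimplicity, $V^{[m]}$ is a direct summand of $V^{\otimes m}$, and the traces are exactly the classes whose image in the cohomology of $V^{[m]}$ is zero. For $m\geq1$ we set
\[N^p(h,l,m):=\PH^p(\mc H_h^l,V^{[m]}).\]

Finally, let $S(h,l,e,t)\subseteq\mc C^{e+t}$ be the open substack of tuples $(q_1,\dots,q_e,p_1,\dots,p_t)$ such that the $w_i$, the $q_i$, the conjugates $\cl q_i$ and the $p_i$ are pairwise distinct. Thus $S(g,0,0,n)=\Hgn$.

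\begin{lemma}\label{reduction}
Let $k\geq1$. Assume that $N^p(h,l,m)=0$ whenever $m+p\leq k$ and $m+p\equiv k\pmod 2$. Then $\PH^k(S(h,l,e,t))=0$, unless $k=2$ and $l=e=0$. In that case, if $h\geq2$, it is spanned by $\psi$-classes.
\end{lemma}

\begin{proof}
Let $\zeta\in H^2(\mc C)$ be the pullback of $c_1(\omega_R)$, and let $\zeta_i$ be its pullback from the $i$-th factor of $\mc C^n$, where $n=e+t$. We have a decomposition of mixed Hodge structures
\[H^\bullet(\mc C^n)=\bigoplus_{I\cap J=\emptyset}\ \prod_{j\in J}\zeta_j\cdot H^\bullet(\mc H_h^l,V^{\otimes I}).\]
The covering involution kills the cohomology of $V$, so $\PH^2(\mc C)=\Q\zeta$. Hence the ramification divisor, each section $w_i$, and (if $h\geq 2$) the class $\psi$ are non-zero multiples of $\zeta$.

Let $\Delta_{ij}$ and $\Delta'_{ij}$ be the divisors where the $i$-th and $j$-th points are equal and conjugate, respectively. Their sum has class $-(\zeta_i+\zeta_j)/2$. Up to sign, insertion of the symplectic form is multiplication by
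\[\tfrac12(\Delta_{ij}-\Delta'_{ij})=\Delta_{ij}+\tfrac14(\zeta_i+\zeta_j).\]
By induction on $|I|$, the hypothesis implies that $\PH^k(\mc C^n)$ consists of polynomials in the $\zeta_i$ and the $\Delta_{ij}$. By Lemma \ref{weights}(a), $\PH^k(S(h,l,e,t))$ consists of polynomials in the $\zeta_i$.

The class $\zeta_i^2$ is pulled back from an algebraic class on $\mc H_h^l$, so it is zero. Moreover $\zeta_i(\Delta_{ij}-\Delta_{ij}')=0$, because $\iota_i$ fixes the ramification divisor and exchanges $\Delta_{ij}$ with $\Delta'_{ij}$. Therefore $\zeta_i\zeta_j=-4\zeta_i\Delta_{ij}$, which vanishes on $S(h,l,e,t)$. If $l\geq1$, all $\zeta_i$ vanish there, since the points avoid $w_1$. If $e\geq1$, then $\zeta_1=0$ since $q_1$ is unramified, and $\zeta_1+\zeta_i=0$ for $i>1$ since the other points avoid $q_1$ and $\cl q_1$.
\end{proof}

\begin{lemma}\label{trace}
Let $B\to\mc H_h^0$ be a morphism from a smooth stack. Let $U^\circ\subseteq\mc C^m_B$ be the locus where the $m$ points are unramified and have distinct images in $R$. A class in $\PH^p(B,V^{\otimes m})$ which vanishes on $U^\circ$ is a trace.
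\end{lemma}

\begin{proof}
By Lemma \ref{weights}(a), the class is a sum of pushforwards from the ramification divisors, the $\Delta_{ij}$ and the $\Delta'_{ij}$. We project this expression to the anti-invariant part. The ramification divisors then contribute nothing, and the contribution of $\Delta'_{ij}$ can be moved to $\Delta_{ij}$ by $\iota_j$. We may also assume that the class on $\Delta_{ij}\cong\mc C_B^{m-1}$ is invariant under $\iota_i\iota_j$. It then has the form $\alpha+\z\beta$, with $\alpha$ and $\beta$ pulled back from $\mc C_B^{m-2}$. The second term is supported on a ramification divisor, and the first gives a trace.
\end{proof}

\section{Cohomology of the spaces of branch points}

We now fix the images of the marked points and let the branch points vary. The cohomology of the resulting fibers is governed by a second hyperelliptic curve, branched at the images of the marked points.

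\begin{prop}\label{lefschetz}
If $N^p(h,l,m)\neq0$, then $m$ is even, $1\leq p\leq 2h-1$, and
\[m\geq\max(4,\,4h+6-2l).\]
\end{prop}

\begin{proof}
The covering involution acts on $V^{[m]}$ by $(-1)^m$, so $m$ is even. We have $p\geq1$ because $V^{[m]}$ has no symplectic invariants, and $p\leq 2h-1$ by affineness.

Set $a=2h+2$ and $s=a-l$. We must prove vanishing when $m=2$ or $m\leq 2s$. Lift an element of $N^p(h,l,m)$ to a pure class with coefficients in $V^{\otimes m}$, and let $v$ be its pullback to $B=\mc H_h^a$. Denote the branch points by $z_1,\dots,z_a$, numbered so that $v$ is invariant under permutations of $z_1,\dots,z_s$. Denote the images of the $m$ points by $x_1,\dots,x_m$. Since pullback to $B$ is injective, by Lemma \ref{trace} it suffices to show that $v$ vanishes on $U^\circ$.

Normalize $x_1=\infty$, $x_2=0$ and $x_3=1$; if $m=2$, replace the last condition by $z_a=1$. Let $Z$ be the resulting space of configurations $(z,x)$ of distinct points. Then $U^\circ$ is the covering of $Z$ given by $y_i^2=\prod_j(x_i-z_j)$ for $i\geq2$. Its anti-invariant cohomology is $H^\bullet(Z,\LL)$, where $\LL$ is the rank one local system defined by
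\[\prod_{i\geq2}\prod_j(x_i-z_j)^{1/2}.\]
Let $Z_s\supseteq Z$ be the space in which $z_1,\dots,z_s$ are only required to avoid the $x_i$. The local system $\LL$ extends to $Z_s$, and $v$ extends to an $S_s$-invariant class on $Z_s$ by Lemma \ref{weights}(a).

If $m=2$, we extend $v$ to $Z_1$ instead. The fiber of the map forgetting $z_1$ is $\C^*$, and the monodromy on it is $-1$. So $H^\bullet(Z_1,\LL)=0$, and we are done.

Assume that $4\leq m\leq 2s$. The map $\pi\colon Z_s\to T$ forgetting $z_1,\dots,z_s$ is the $s$-th fiber power of a family of punctured lines $\P^1\setminus\{x_1,\dots,x_m\}$. Let $D$ be the double cover of $\P^1$ branched at the $x_i$. It has genus $m/2-1$, and $H^1(D)$ defines a local system $V_D$ on $T$. Then
\[R\pi_*\LL=V_D^{\otimes s}\otimes\LL_T[-s]\]
for a rank one local system $\LL_T$. By the Koszul sign rule,
\[H^k(Z_s,\LL)^{S_s}=H^{k-s}(T,\Lambda^sV_D\otimes\LL_T).\]

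Consider the divisor $z_1=z_2$ in $Z_s$. On it, $\LL$ is pulled back from the space obtained by forgetting $z_1$ and $z_2$. Pull back a class from that space to the divisor, push it forward to $Z_s$, and symmetrize. Up to a non-zero scalar, this operation is induced by multiplication by the symplectic form
\[\Lambda^{s-2}V_D(-1)\to\Lambda^sV_D,\]
because the class of the diagonal corresponds to the identity of $V_D$ under Poincar\'e duality. Since $s$ exceeds the genus of $D$, this map is a split surjection of local systems. Hence every $S_s$-invariant class on $Z_s$ is supported on the divisors $z_i=z_j$, and so vanishes on $Z$.
\end{proof}

\section{Cohomology of braid groups}

Let $B_a$ be the braid group, with generators $\sigma_1,\dots,\sigma_{a-1}$. Let $W_a$ be its Burau representation at $-1$. It has a basis $u_1,\dots,u_a$ such that
\[\sigma_ju_j=-u_{j+1},\qquad\sigma_ju_{j+1}=u_j+2u_{j+1},\qquad \sigma_ju_k=u_k\quad(k\neq j,j+1).\]
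Fix $r\geq1$, and let
\[O_a:=\Sym(W_a\otimes\Q^r)=\Q[u_{j,i}:1\leq j\leq a,\ 1\leq i\leq r].\]
Setting all $u_{a,i}$ equal to zero gives a $B_{a-1}$-equivariant map $O_a\to O_{a-1}$. The goal of this section is the following result, in which the range does not depend on the polynomial degree.

\begin{prop}\label{stability}
The restriction $H^p(B_a,O_a)\to H^p(B_{a-1},O_{a-1})$ is an isomorphism for $a>r+3p+3$.
\end{prop}

We will deduce this from the structure of the invariants. That strategy goes back to \cite{EVW}; see also \cite{ma} for general results of this kind.

We have $O_a=M^{\otimes a}$, where $M=O_1$, and the action of $B_a$ is induced by the braiding $c=\sigma_1$ of $M\otimes M$. All objects below are graded by the \emph{length} $a$ and by the polynomial degree. The bigraded pieces are finite-dimensional, and duals are bigraded duals.

Let $\fS=\bigoplus_aM^{\otimes a}$ be the quantum shuffle algebra of the braiding $-c$. It is a connected braided bialgebra \cite{rosso}, and its product $\fS_1\otimes\fS_1\to\fS_2$ is $1-c$. The Fox--Neuwirth cochain complex of $B_a$ with coefficients in $O_a$ has one copy of $O_a$ for each ordered partition of $a$, and it is the length $a$ part of the bar complex of $\fS$. This observation of Ellenberg, Tran and Westerland \cite{ETW} gives
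\begin{equation}\label{etw}
H^p(B_a,O_a)=\Tor^{\fS}_{a-p,a}(\Q,\Q),
\end{equation}
where the second index is the length. Restriction to the subgroup $B_{a-1}$ is the projection onto the ordered partitions whose last part is $1$.

Let $\fK\subseteq\fS$ be the subalgebra generated by $M$. Let $\fQ$ be the quotient of the tensor algebra on $M$ by the ideal generated by $\ker(1-c)$. These relations are primitive, so we have maps of braided bialgebras
\[\fQ\twoheadrightarrow\fK\hookrightarrow\fS.\]
The first is bijective in length at most $2$, and the second in length at most $1$.

\begin{lemma}\label{koszul}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item The map $O_a^{B_a}\to O_{a-1}^{B_{a-1}}$ is surjective, and it is bijective for $a>r$.
\item We have $\Tor^{\fQ}_{a,a}(\Q,\Q)=O_a^{B_a}$, and $\Tor^{\fQ}_{i,a}(\Q,\Q)=0$ for $i\neq a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Order the monomials lexicographically, with $u_{1,1}>\dots>u_{1,r}>u_{2,1}>\cdots$. To a monomial we attach the array whose $j$-th row lists the indices $i$ of its factors $u_{j,i}$, in weakly increasing order. We call the monomial \emph{standard} if this array is a semistandard tableau. This is a condition on each pair of consecutive rows. We claim that the leading monomials of $B_a$-invariants are exactly the standard ones.

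Since $\sigma_j$ fixes $u_j+u_{j+1}$ and $u_j\wedge u_{j+1}$, the polynomial
\[\theta_I:=\sum_{|J|=|I|}\det(u_{j,i})_{j\in J,\,i\in I}\]
is invariant for every $I=\{i_1<\dots<i_k\}$ with $k\leq a$. Its leading monomial is $u_{1,i_1}\cdots u_{k,i_k}$. Hence every standard monomial is the leading monomial of a product of the $\theta_I$.

If $a=2$, then $\sigma_1$ acts on $W_2$ as a non-trivial unipotent. It therefore fixes exactly a line in each Schur module $S_\lambda W_2$ with $\lambda$ having at most two rows. By the Cauchy formula, the dimension of the invariants in each degree equals the number of standard monomials. This proves the claim for $a=2$. For general $a$, expand an invariant in the variables outside rows $j$ and $j+1$. The coefficients are $\sigma_j$-invariant, so rows $j$ and $j+1$ of the leading monomial satisfy the tableau condition. The claim follows.

In particular the $\theta_I$ generate the ring of invariants, which gives the surjectivity in (a). A semistandard tableau has at most $r$ non-empty rows, which gives the bijectivity.

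The quadratic dual $A$ of $\fQ$ has $A_a=(O_a^{B_a})^\vee$. By the claim, the words dual to standard monomials form a basis of $A$, and every other word is a combination of lexicographically larger standard words. Standardness is a condition on consecutive letters, so this is a Poincar\'e--Birkhoff--Witt basis. By Priddy's theorem \cite{priddy}, $A$ is Koszul, and hence so is $\fQ$. This is (b).
\end{proof}

\begin{lemma}\label{cells}
The length zero part of $\Tor^{\fQ}_\bullet(\Q,\fS)$ is $\Q$. If $b>0$ and $\Tor^{\fQ}_{j,b}(\Q,\fS)\neq0$, then $s:=b-j$ satisfies $s\geq2$ and $b\leq3(s-1)$.
\end{lemma}

\begin{proof}
We use the freeness arguments of Milnor and Moore \cite{MM}. Write $\delta$ for the coproducts.

Let $\nu\colon\fS\to\mathfrak N:=\fS/\fK_+\fS$ be the projection, and choose a graded linear section. Multiplication $\fK\otimes\mathfrak N\to\fS$ is surjective by induction on the length. For $k\in\fK$ and $x\in\fS$ we have
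\[(1\otimes\nu)\delta(kx)=(k\otimes1)\cdot(1\otimes\nu)\delta(x).\]
So the composite of multiplication with $(1\otimes\nu)\delta$ sends $k\otimes n$ to $k\otimes n$ plus terms whose second factor is shorter. Hence multiplication is also injective, and $\fS$ is a free left $\fK$-module on $\mathfrak N$. Note that $\mathfrak N_1=0$.

Next let $\pi\colon\fQ\to\fK$ be the projection, and set
\[\fL:=\{x\in\fQ:(\pi\otimes1)\delta(x)=1\otimes x\}.\]
This is a subalgebra, with $\pi(\fL_+)=0$, and it is dual to $\fQ^\vee/\fK^\vee_+\fQ^\vee$. The previous paragraph, applied to $\fK^\vee\subseteq\fQ^\vee$, shows that $\fQ$ and $\fK\otimes\fL$ have the same Hilbert series. In particular $\fL_1=\fL_2=0$. Choose a graded linear section of $\pi$. For $y\in\fQ$ and $x\in\fL$ we have
\[(\pi\otimes1)\delta(yx)=(\pi\otimes1)\delta(y)\cdot(1\otimes x).\]
As before, this shows that multiplication $\fK\otimes\fL\to\fQ$ is injective, hence bijective. Thus $\fQ$ is a free right $\fL$-module, and $\fK=\fQ\otimes_{\fL}\Q$.

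It follows that
\[\Tor_j^{\fQ}(\Q,\fS)\cong\Tor_j^{\fL}(\Q,\Q)\otimes\mathfrak N.\]
Therefore a non-zero piece with $b>0$ has either $j=0$ and $b\geq2$, or $j\geq1$ and $b\geq3j$. In both cases $b-j\geq2$ and $2b\geq3j+3$, as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{stability}]
Let $P$ be the left $\fS$-module with basis $e_0,e_1$, of lengths $0$ and $1$, such that $f\cdot e_0=f(0)e_1$ for $f\in M$. Set
\[E^p_a:=\Tor^{\fS}_{a-p,a}(\Q,P).\]
This vanishes for $p<0$. By \eqref{etw}, the extension $0\to\Q e_1\to P\to\Q\to0$ gives an exact sequence
\[E^p_a\to H^p(B_a,O_a)\to H^p(B_{a-1},O_{a-1})\to E^{p+1}_a.\]
On the bar complex the middle map sends $[f_1|\cdots|f_i]$ to $\pm f_i(0)[f_1|\cdots|f_{i-1}]$ if $f_i$ has length $1$, and to zero otherwise. So it is the restriction map, up to sign. It therefore suffices to prove that $E_a^p=0$ for $a>r+3p$, and we do so by induction on $p$.

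The corresponding sequence for $\fQ$ and Lemma \ref{koszul} show that $\Q\otimes^L_{\fQ}P$ is acyclic in length $a>r$. Let $F$ be the fiber of the map $\Q\otimes^L_{\fQ}\fS\to\Q$ of complexes of right $\fS$-modules. We have an exact triangle
\[F\otimes^L_{\fS}P\to\Q\otimes^L_{\fQ}P\to\Q\otimes^L_{\fS}P.\]
For $a>r$, it identifies $E^p_a$ with the homology of $F\otimes^L_{\fS}P$ in degree $a-p-1$ and length $a$. Filter $F$ by its homology modules, and filter these by length. We see that $E^p_a$ has a filtration by subquotients of the spaces
\[\Tor^{\fQ}_{j,b}(\Q,\fS)\otimes E^{p+1-s}_{a-b},\qquad b>0,\quad s=b-j.\]
Suppose that $a>r+3p$ and that the first factor is non-zero. By Lemma \ref{cells}, we have $p+1-s<p$ and $a-b>r+3(p+1-s)$. Hence the second factor vanishes by induction.
\end{proof}

\section{Proof of Theorem \ref{main}(a)}

The space of monic squarefree polynomials $f$ of degree $2g+1$ is a classifying space for $B_{2g+1}$. It carries the family of curves $y^2=f(x)$, and we denote by $V_g$ the pullback of $V$. In particular $H^p(B_{2g+1},V_g^{\otimes m})$ has a mixed Hodge structure.

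For $g\geq2$, the restriction of $V_g$ to $B_{2g-1}$ is $V_{g-1}\oplus\Q^2$. The representation $V_{g-1}$ is non-trivial and absolutely irreducible, so the equivariant projection $V_g\to V_{g-1}$ is unique up to a scalar. It induces maps
\[\rho\colon H^p(B_{2g+1},V_g^{\otimes m})\to H^p(B_{2g-1},V_{g-1}^{\otimes m}).\]
For the orthogonal projection, these commute with permutations of the tensor factors and with insertions of the symplectic form.

\begin{lemma}\label{schur}
Let $3p+4\leq g$, and let $\lambda$ be a partition with at most $g$ rows. Then $\rho\colon H^p(B_{2g+1},S_\lambda V_g)\to H^p(B_{2g-1},S_\lambda V_{g-1})$ is an isomorphism.
\end{lemma}

\begin{proof}
The representation $W_{2g+1}$ is the direct sum of the invariant line spanned by $\sum u_j$ and the span of the $u_j+u_{j+1}$. On the latter, the $\sigma_j$ act as a chain of transvections, so it is isomorphic to $V_g$. The map $W_{2g+1}\to W_{2g-1}$ is an isomorphism on the invariant lines, and induces the projection $V_g\to V_{g-1}$ on the quotients.

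Take $r=g$. We obtain compatible filtrations on the degree $m$ parts of $O_{2g+1}$ and $O_{2g-1}$. The graded pieces of the first are $\Sym^i(\Q^r)\otimes\Sym^{m-i}(V_g\otimes\Q^r)$, and similarly for the second. Each filtration is equivariantly split, so $H^p$ commutes with passing to graded pieces. By Proposition \ref{stability}, applied to $a=2g+1$ and $a=2g$, the map on $H^p$ of the total spaces is bijective. By induction on $m$ it is bijective on the pieces with $i>0$, hence also on the piece with $i=0$. The lemma follows from the Cauchy formula.
\end{proof}

\begin{lemma}\label{slide}
Let $g\geq2$, and let $m\geq2$ be even. If $v\in\PH^p(B_{2g+1},V_g^{\otimes m})$, then $\rho(v)$ is a trace.
\end{lemma}

\begin{proof}
Let $a=2g+1$. Let $U_a\subseteq\C^a\times\C^m$ be the set of $(z,x)$ such that the $z_j$ are distinct and differ from the $x_i$. Let $\LL$ be the local system defined by $\prod_{i,j}(x_i-z_j)^{1/2}$. The ramification divisors have no anti-invariant cohomology, so
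\[H^p(B_a,V_g^{\otimes m})=H^{p+m}(U_a,\LL)^{S_a}.\]
Up to homotopy we may replace $U_{a-2}$ by its subspace of configurations in the unit disc. Then $\rho$ is pullback along the map which adds the points $z_{a-1}=2$ and $z_a=3$.

Let $X\supseteq U_a$ be the space in which $z_{a-1}$ and $z_a$ are only required to avoid the $x_i$. Extend $v$ to a pure class $\tilde v$ on $X$. The divisor $z_{a-1}=z_a$ is an open subset of $U_{a-2}\times\C$, and on it $\LL$ is pulled back from $U_{a-2}$. By Lemma \ref{weights}, the restriction of $\tilde v$ to this divisor is the pullback of a pure class $w$ on $U_{a-2}$. Moving $z_a$ from $3$ to $2$, we see that $\rho(v)=w$. In particular, $\rho(v)$ is pure.

Let $U'\subseteq U_{a-2}$ be the locus where the $x_i$ are distinct. Let $\epsilon$ be half the distance from $x_1$ to $\{x_2,\dots,x_m\}$. Define $U'\times S^1\to X$ by
\[z_{a-1}=x_1+\epsilon e^{i\theta},\qquad z_a=x_1+\epsilon.\]
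The monodromy of $\LL$ along $S^1$ is $-1$, so $H^\bullet(U'\times S^1,\LL)=0$. On the other hand, the pullback of $\tilde v$ to the slice $\theta=0$ is $w|_{U'}$. Thus $w|_{U'}=0$, and $w$ is a trace by Lemma \ref{trace}.
\end{proof}

\begin{prop}\label{vanishing}
If $3p+4\leq g$, then $N^p(g,0,m)=0$ for all $m\geq1$.
\end{prop}

\begin{proof}
We may assume that $m$ is even. The space of monic squarefree polynomials of degree $2g+1$ is a torsor over $\mc H_g^1$ under $\mathbb G_a\rtimes\mathbb G_m$. Its Euler class lies in $\PH^2(\mc H_g^1)=0$. As $\mc H_g^1\to\Hg$ is finite \'etale, $H^p(\Hg,V^{[m]})$ injects into $H^p(B_{2g+1},V_g^{[m]})$. It therefore suffices to show that every $v\in\PH^p(B_{2g+1},V_g^{\otimes m})$ is a trace.

We may assume that $v$ is isotypic of type $\lambda$ for the action of $S_m$ on the tensor factors. If $\lambda$ has more than $g$ rows, then it does not occur in $V_g^{[m]}$ by \cite[\S 17.3]{FH}, and $v$ is a trace.

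Otherwise, consider the $S_m$-equivariant insertion map
\[I_g\colon\bigoplus_{i<j}H^p(B_{2g+1},V_g^{\otimes(m-2)})\to H^p(B_{2g+1},V_g^{\otimes m}).\]
By the branching rule, the $\lambda$-isotypic parts of its source and target involve only modules $S_\mu V_g$ with $\mu\subseteq\lambda$. By Lemma \ref{schur}, $\rho$ identifies the $\lambda$-isotypic part of $I_g$ with that of $I_{g-1}$. By Lemma \ref{slide}, $\rho(v)$ is in the image of $I_{g-1}$. Hence $v$ is in the image of $I_g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Suppose that $N^p(g,0,m)\neq0$. Then $m\geq4g+6$ by Proposition \ref{lefschetz}, and $p>(g-4)/3$ by Proposition \ref{vanishing}. So $m+p>(13g+14)/3$, and the result follows from Lemma \ref{reduction}.
\end{proof}

\section{Description of the boundary and proof of Theorem \ref{main}(b)}

The stack $\bHgn$ is the inverse image of $\bHg$ in $\bMgn$, and all fibers of $\bHgn\to\bHg$ have dimension $n$; see \cite[\S 2]{scavia}. A curve $C$ in $\bHg$ has a unique involution with isolated fixed points whose quotient is a tree of rational curves. The stack $\bHg$ is smooth, and the orbits of the involution on the nodes of $C$ can be smoothed independently; see \cite[\S X.3, \S XI.6]{ACG}.

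\begin{lemma}\label{strata}
Every stratum of $\bHgn$ is the image of a finite morphism from a product
\[A\times\prod_vS(h_v,l_v,e_v,t_v),\]
where $A$ is open in an affine space. Let $c$ be the codimension of the stratum. Then $c\geq l_v$ for all $v$, and $c\geq l_v+l_{v'}-1$ for $v\neq v'$. If $l_v=e_v=0$ for some $v$, the stratum consists of curves with rational tails.
\end{lemma}

\begin{proof}
Let $C$ be the curve obtained from a point of the stratum by forgetting the markings and stabilizing. Each contracted component contributes a factor $\mc M_{0,n_i}$. The other components are normalized components of $C$. They carry the preimages of the nodes of $C$, and some further points which are arbitrary, provided that all the points are distinct. There are three cases.

An invariant component $v$ of geometric genus $h_v\geq1$ contributes $S(h_v,l_v,e_v,t_v)$. Here $l_v$ counts the fixed preimages of nodes, and $e_v$ the conjugate pairs of preimages of nodes.

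An invariant rational component has at least three preimages of nodes, so it has a conjugate pair of them. After ordering the two fixed points, we identify the component with $\P^1$ so that the involution is $z\mapsto-z$ and this pair is $\pm1$. The remaining points vary in an open subset of a power of $\P^1\setminus\{1\}$.

Two components exchanged by the involution are rational, with at least three nodes on each. Placing these at $0,1,\infty$, we again obtain an open subset of an affine space.

The finiteness follows from that of the gluing maps. Finally, $c$ is at least the number of orbits of nodes of $C$. The component $v$ contains $l_v$ separating nodes, and two components share at most one separating node. This gives the inequalities. If $l_v=e_v=0$, then $C$ is smooth.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Apply Lemma \ref{weights}(a) repeatedly to the stratification by topological type. It suffices to show that, for each product in Lemma \ref{strata}, the group $\PH^{k-2c}$ is spanned by the fundamental class or, for a stratum with rational tails, by $\psi$-classes on the hyperelliptic factor.

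By Lemma \ref{weights}(b), this group is spanned by products $\bigotimes_v\alpha_v$ of non-zero pure classes of degrees $k_v$, where $k=2c+\sum k_v$. Call $v$ \emph{exceptional} if $k_v>0$ and there is a non-zero group $N^p(h_v,l_v,m)$ with $m+p\leq k_v$ and $m+p\equiv k_v\pmod2$. By Lemma \ref{reduction}, it suffices to show that no $v$ is exceptional. The same lemma shows that $k_v$ is even whenever $v$ is not exceptional.

If $v$ is exceptional, then Proposition \ref{lefschetz} gives
\[k_v+2l_v\geq4h_v+6+p\geq11.\]
If moreover $k_v$ is even, then $p$ is even. In this case $p\geq2$ and $h_v\geq2$, so $k_v+2l_v\geq16$.

If there are two exceptional vertices, Lemma \ref{strata} now gives $k\geq11+11-2=20$. If there is exactly one, then $k\geq11$, and $k\geq16$ when $k$ is even. None of these cases occurs for $k\leq10$ or $k\in\{12,14\}$.
\end{proof}

\section{Proof of Theorem \ref{examples}}

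We say that a smooth irreducible stack $S$ \emph{has a top form} if a smooth projective model of its coarse space has a non-zero holomorphic form of degree $d=\dim S$. In this case the class of the diagonal in $H^{2d}(S\times S)$ is non-zero. Indeed, let $S_0$ be a smooth dense open subset of the coarse space. The form is non-zero in $H^d(S_0,\C)$. Because of its Hodge type, it vanishes on the boundary of a smooth compactification, so it comes from $H_c^d(S_0,\C)$. Thus the map $H_c^d(S_0)\to H^d(S_0)$, which is the action of the diagonal, is non-zero.

\begin{lemma}\label{forms}
The stack $S(1,2,0,6)$ has a top form. So do $S(h,0,1,4h+5)$ and $S(h,1,0,4h+6)$ for all $h\geq1$.
\end{lemma}

\begin{proof}
The first stack is open in the sixth fiber power of the universal elliptic curve with a point of order $2$. The cusp form $\eta(\tau)^8\eta(2\tau)^8$, of weight $8$ for $\Gamma_0(2)$, gives a top form.

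For the others, it suffices to construct a top form on $\mc C^m$ over $\mc H_h^0$, where $m=4h+6$. Divide $x_7,\dots,x_m$ into four groups of size $h$. Let $F(x)$ be the product of their four Vandermonde determinants and of $\big((x_1-x_2)(x_3-x_4)(x_5-x_6)\big)^{h-1}$. With $z_1,\dots,z_{2h+2}$ the branch points, consider
\[F(x)\prod_{j<k}(z_j-z_k)\prod_{i,j}(x_i-z_j)^{-1/2}\ dz_1\cdots dz_{2h+2}\,dx_1\cdots dx_m.\]
The exponents involving any one variable add up to $-2$, so this form is $\operatorname{PGL}_2$-invariant. It is also symmetric in the $z_j$. Dividing by a volume form of $\operatorname{PGL}_2$, we get a rational form of top degree on $\mc C^m$.

It remains to check that this form is square integrable, which we do on $\cl M_{0,2h+2+m}$. Consider the boundary divisor where $s$ of the $z_j$ and $t$ of the $x_i$ come together, with $s+t\geq2$. Passing to the complementary set of points, we may assume that $t\leq2h+3$. If $o$ is the vanishing order of $F$ as these points come together, the condition to be checked is
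\[o+\binom s2-\frac{st}2+s+t-1>0.\]
This is clear for $t\leq1$. Minimizing over $s$, we see that it holds if $8o>(t-1)(t-9)$. So we may assume that $t\geq9$.

Suppose that $u$ of the points $x_1,\dots,x_6$ are involved. By convexity,
\[8o\geq(t-u)(t-u-4)+8(h-1)\max(0,u-3).\]
If $u\leq3$, this is at least $(t-3)(t-7)>(t-1)(t-9)$. If $u>3$, it exceeds $(t-1)(t-9)$ by
\[12+(u-3)^2+2(u-3)\big(4(h-1)-(t-5)\big),\]
which is positive because $t-5\leq2(h-1)$.
\end{proof}

\begin{prop}\label{double}
For each row of the following table, with $h\geq1$, the stack $X$ carries a homologically non-trivial cycle of codimension $\dim S$.
\[\begin{array}{l|l|l}
X&S&\dim S\\\hline
\mc H_{2h+1,8h+10}&S(h,0,1,4h+5)&6h+5\\
\mc H_{2h,8h+12}&S(h,1,0,4h+6)&6h+5\\
S(2,2,0,12)&S(1,2,0,6)&7
\end{array}\]
\end{prop}

\begin{proof}
Let $\gamma$ be the genus of the curves in $X$, and let $p_1,\dots,p_{2t}$ be their marked points. In each row $\dim S=\gamma-1+t$. Let $Z\subseteq X$ be the closed locus of curves with an involution $\varphi$ such that $\varphi(p_i)=p_{t+i}$ and the quotient has genus $\lceil\gamma/2\rceil$. In the last row we also require $\varphi(w_1)=w_2$. The underlying curves have equations $y^2=f(x^2)$ with $\deg f=\gamma+1$, so they depend on $\gamma$ moduli. Hence $Z$ has dimension $\gamma+t$, and codimension $\dim S$.

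Glue two curves from $S$, carrying $p_1,\dots,p_t$ and $p_{t+1},\dots,p_{2t}$ respectively. In the first row we glue $q_1$ to $q_1$ and $\cl q_1$ to $\cl q_1$. In the other rows we glue at the last marked ramification point. Adding these nodal curves to $X$, we obtain a smooth stack $X^+=X\cup D$, with a smooth divisor $i\colon D\to X^+$ and a gluing map $\xi\colon S\times S\to D$. Let $\cl Z$ be the closure of $Z$ in $X^+$.

The closure $\cl Z$ meets $D$. To see this, take general branch points $z_j$ and $\varepsilon/z_j$ for $1\leq j\leq\gamma+1$, and points $p_1,\dots,p_t$ over general constants $x_i$. Let $\varphi$ be a lift of $x\mapsto\varepsilon/x$ with the required quotient genus, and let $\varepsilon\to0$.

Conversely, the involution extends to any stable limit, and the genus of the quotient is unchanged. At a point of $\cl Z\cap D$ it exchanges the two components, since it exchanges their markings. In the first row it also exchanges the two nodes, since the quotient has genus $h+1$. Hence $\xi^{-1}(\cl Z)$ is contained in the graph of an automorphism of $S$: this is $q_1\mapsto\cl q_1$ in the first row, and the identity otherwise. The graph is irreducible of dimension $\dim Z-1$, so equality holds. Thus $\xi^*i^*[\cl Z]$ is a positive multiple of the class of the graph, which is non-zero by Lemma \ref{forms}.

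Suppose that $[Z]=0$ on $X$. Then $[\cl Z]=i_*\alpha$ for some class $\alpha$, and
\[\xi^*i^*[\cl Z]=\xi^*c_1(N_{D/X^+})\cdot\xi^*\alpha.\]
By Lemma \ref{reduction} and Proposition \ref{lefschetz}, $\PH^2(S\times S)=0$. So the right hand side vanishes, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}]
Part (a) is given by the first two rows of Proposition \ref{double}.

For (b), let $S=S(h,2,0,t)$, and let $g\geq h+2$ and $n=t+2$. Let $Y_1$ and $Y_2$ be the universal curves over $\mc H_1^1$ and $\mc H^1_{g-h-1}$. We regard them as moduli of curves with a marked ramification point and one more marking; a rational component appears when the two points meet. Attaching these curves at $w_1$ and $w_2$ defines a map
\[j\colon Y:=S\times Y_1\times Y_2\to\bHgn.\]
Each attaching node is the unique node cutting off a subcurve of the given genus with the given marking, so $j$ is a locally closed embedding.

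Let $U\subseteq\bHgn$ be the locus of curves of compact type with at most four nodes, with $\cl Y\setminus Y$ removed. The smoothing parameters of separating nodes are part of a coordinate system on $\bHg$. Hence $U$ is smooth, and the codimension of a stratum in $U$ is its number of nodes. The substack $Y$ is closed in $U$, of codimension $2$.

Let $F_i$ be a fiber of the universal curve $Y_i$. The normal bundle of $Y$ is the sum of the two line bundles smoothing the attaching nodes. The $i$-th has degree $-1$ on $F_i$, and degree $0$ on the other fiber. So for $\alpha\in H^\bullet(S)$, integrating $j^*j_*(\alpha\otimes1\otimes1)$ over $F_1\times F_2$ gives back $\alpha$. Therefore the map
\[\PH^k(S)\to\PH^{k+4}(U),\qquad\alpha\mapsto j_*(\alpha\otimes1\otimes1)\]
is injective.

Take $(h,t)=(1,6)$. By Lemma \ref{forms} we have $\PH^7(S)\neq0$. Hence $\PH^{11}(U)\neq0$, and $\PH^{11}(\cl{\mc H}_{g,8})\neq0$ by Lemma \ref{weights}(a).

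Take $(h,t)=(2,12)$. The last row of Proposition \ref{double} gives a homologically non-trivial cycle of codimension $9$ on $U$. A decorated stratum of codimension $9$ is supported on the closure of a stratum of codimension at least $8$, and so it vanishes on $U$. Hence the closure of our cycle is not homologous to a combination of decorated strata.
\end{proof}

\end{document}
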